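# Low-degree hardness of canonical random tensor decomposition and of heterogeneous multi-reference alignment

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $T=\sum_{j\le r}a_j^{\otimes k}$, where $k\ge3$ and the $a_j\in\mathbb R^n$ are i.i.d. spherical, Gaussian or Boolean. We prove that if $D\le n$ and $r\gg n^{k/2}D^{k/2-1}$, then polynomials of degree $D$ cannot distinguish rank $r$ from rank $r+1$, cannot estimate the next moment tensor, and cannot find a vector correlated with any component. This answers a question of Wein, whose lower bound needs one enlarged component, Boolean entries and $r\gtrsim n^{k/2}D^{k+4}$. We also prove, for low-degree polynomials, the hardness half of the $\sqrt n$ conjecture of Boumal, Bendory, Lederman and Singer for heterogeneous multi-reference alignment.

## 1. Introduction

### 1.1 Previous results

**Tensor decomposition.** In the canonical random model one observes $T=\sum_{j\le r}a_j^{\otimes k}$ with i.i.d. components of equal weight. Generic decompositions are unique for $r\lesssim n^{k-1}$ [BCO14]. For $k=3,4$, polynomial-time algorithms reach $r=n^{k/2}/\mathrm{polylog}\,n$ [MSS16, DdLST22].

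The recent paper [TD26] goes beyond this rank in subexponential time, for $k=3,4$ and Boolean components. Its trade-off has the same form as the one for tensor PCA. In our parameters, the tensor PCA trade-off [KWB19] reads $r\approx n^{k/2}D^{k/2-1}$ at degree $D$.

The best previous lower bound is due to Wein [Wei23]. It concerns the modified tensor $(1+\delta)a_1^{\otimes k}+\sum_{j\ge2}a_j^{\otimes k}$ with $a_j\in\{\pm1\}^n$. It shows that degree-$D$ polynomials cannot estimate $a_1$ when $r\gtrsim n^{k/2}D^{k+4}$. Wein points out that this has no formal implication for the canonical model. He lists the following open problems:

1. hardness for the canonical model, for instance through testing rank $r$ against rank $r+1$;
2. other component distributions, such as the Gaussian;
3. hardness of heterogeneous multi-reference alignment.

**Heterogeneous multi-reference alignment (MRA).** One observes noisy cyclic shifts of $r$ unknown Gaussian signals of length $n$. At the optimal sample complexity in the high-noise limit, the available statistics are the mean, power spectrum and bispectrum, summed over the signals.

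Counting parameters allows $r$ of order $n$. However, [BBLS18] conjectured that only about $\sqrt n$ signals can be resolved. Wein [Wei18] gave an efficient algorithm up to this threshold, ignoring logarithms. Moitra and Wein [MW19] expect the same threshold for continuous MRA. To our knowledge, no lower bound at this threshold was known in either model.

### 1.2 Results

Let $\mu$ be $N(0,I_n)$, the uniform law on $\{\pm1\}^n$, or the uniform law on the sphere of radius $\sqrt n$. Let $a,a_1,a_2,\dots$ be i.i.d. with law $\mu$.

Let $V_s\subset L^2(\mu)$ be the space of polynomials of degree at most $s$ that are orthogonal to all polynomials of smaller degree. Write $P_s$ for the orthogonal projection onto $V_s$, and $\mathcal B_s$ for any orthonormal basis of $V_s$.

For tensor decomposition put $V=V_1\oplus\dots\oplus V_k$. The observation is the linear functional
$$S_r(v)=\sum_{j\le r}v(a_j),\qquad v\in V .$$
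Equivalently, we observe all the centered tensors $\sum_j(a_j^{\otimes s}-\mathbb E a^{\otimes s})$ with $s\le k$, without noise. Every polynomial in $T$ is a polynomial in $S_r$ of no larger degree.

Following [SW22], for a random variable $X$ let
$$\mathrm{Corr}_D(X)=\sup\{\mathbb E[Xf]:\ f\text{ a polynomial of degree}\le D\text{ in the observation},\ \mathbb Ef^2\le1\}.$$

**Theorem 1 (tensor decomposition).** Fix integers $\ell>k\ge3$ and a real $\lambda\ge1$. There is a constant $C=C(k,\ell,\lambda)$ such that the following holds for each of the three priors. Suppose
$$n\ge C,\qquad 1\le D\le n,\qquad r\ge C\,n^{k/2}D^{k/2-1},$$
and put $\rho=n^{k/2}/r$.

**(a) Rank $r$ against rank $r+1$.** Every polynomial $f$ of degree at most $D$ satisfies
$$|\mathbb Ef(S_{r+1})-\mathbb Ef(S_r)|\le C\rho\sqrt{\operatorname{Var}f(S_r)} .$$

**(b) Higher moments.** Let $R=\big(\sum_{j\le r}\psi(a_j)\big)_{\psi\in\mathcal B_\ell}$. Every vector-valued polynomial $f$ of degree at most $D$ satisfies
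$$\mathbb E\|f(S_r)-R\|^2\ge\big(1-C\rho\,n^{(k-\ell)/2}\big)\,\mathbb E\|R\|^2 .$$

**(c) Finding any component.** Let $\ell$ be even. Every $\mathbb R^n$-valued polynomial $f$ of degree at most $D/\ell$ with $\mathbb E\|f(S_r)\|^{2\ell}\le1$ satisfies
$$\mathbb E\max_{j\le r}\frac{|\langle f(S_r),a_j\rangle|}{\sqrt n}\le C\,r^{1/\ell}\,n^{-1/4}.$$
The coefficients of $f$ may depend on an independent random seed.

**(d) One enlarged component.** If the observation is instead $v\mapsto\lambda v(a_1)+\sum_{j=2}^rv(a_j)$, then for $1\le s\le\ell$,
$$\sum_{\psi\in\mathcal B_s}\mathrm{Corr}_D(\psi(a_1))^2\le C\rho\,n^{s/2}.$$
In particular, the first coordinate of $a_1$ satisfies $\mathrm{Corr}_D(a_{11})^2\le C\rho/\sqrt n$.

Parts (a)–(c) settle problems 1 and 2. For odd $k$ the tensor $T$ is already centered, so (a) covers exactly the test proposed by Wein. For even $k$ one must center, since on the sphere the trace of $T$ reveals $r$. In (c), if $r\le n^k$ and $\ell=8k$, the overlap is $O(n^{-1/8})$.

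Part (d) improves $D^{k+4}$ to $D^{k/2-1}$ in Wein's own model. For $k=3$, it excludes degrees up to order $r^2/n^3$, where the previous bound gave $(r^2/n^3)^{1/14}$. At $D=n$ our condition reaches the identifiability scale $r\asymp n^{k-1}$.

For MRA, let $\mu=N(0,I_n)$ and let $(z_p)_{p\in\Omega}$ be the unitary Fourier coordinates of the signal. Thus $z_{-p}=\bar z_p$ and $\mathbb Ez_pz_q=\mathbf 1\{p+q=0\}$.

- In *discrete* MRA, $\Omega=\mathbb Z_n$ and the group of shifts is $\mathbb Z_n$.
- In *continuous* MRA, $\Omega=\{\pm1,\dots,\pm n/2\}\subset\mathbb Z$ and the group is $SO(2)$.

A group element with angle $\theta$ multiplies $z_p$ by $e^{ip\theta}$. Let $V$ now be the space of invariant functions in $V_1\oplus V_2\oplus V_3$. Then $S_r$ is equivalent to the exact mixed mean, power spectrum and bispectrum.

**Theorem 2 (heterogeneous MRA).** Fix $\ell\ge4$. There is $C=C(\ell)$ such that, in both models, the following holds whenever $n\ge C$, $D\ge1$ and $r\ge C\sqrt n\,D^2$.

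**(a)** Let $R=(\sum_j\psi(a_j))_\psi$, where $\psi$ runs over an orthonormal basis of the invariant functions in $V_\ell$. Every $f$ of degree at most $D$ satisfies
$$\mathbb E\|f(S_r)-R\|^2\ge(1-Cn^{2-\ell/2}/r)\,\mathbb E\|R\|^2 .$$

**(b)** If $\ell$ is even, every $f$ as in Theorem 1(c) satisfies
$$\mathbb E\max_{j\le r}\max_{g}\frac{|\langle f(S_r),g\cdot a_j\rangle|}{\sqrt n}\le C\,(rn)^{1/\ell}\,n^{-1/4},$$
where $g$ ranges over the group.

This settles problem 3. For example, if $n^{1/2+\varepsilon}\le r\le n$, then polynomials of degree $cn^{\varepsilon/2}$ have vanishing overlap with every shift of every signal.

**Scope.** These are unconditional theorems about polynomials. As with all low-degree bounds, they are evidence of hardness for general algorithms and do not prove it; see [LD26] for limits of that inference. We prove no new upper bounds, and we do not claim that the power $D^2$ in Theorem 2 is optimal.

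### 1.3 Method and credit

The starting idea is due to Carpentier and Verzelen [CV26], who study clustering with many groups. They observe that the random centers themselves act as noise at order $k$ once their number exceeds $n^{k/2}$. They bound the variance of a polynomial from below by projecting it onto orthonormal blocks, in which each low-degree node is assigned its own distinct center. They then control the resulting matrix by diagonal dominance, at a cost of large powers of $D$. Related ideas are Wein's left inverse [Wei23] and the dual certificates of Sohn and Wein [SW25].

We project onto the same kind of blocks, and add two ingredients.

First, we solve the resulting linear system exactly. Its solution is the change from natural to mean parameters in an exponential family (Section 2). Mean parameters also appear in Kunisky's low-degree analysis of certain product families [Kun21].

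Second, we expand this change of variables over trees, as in the classical inversion formula [BCW82]. We bound each tree by counting spanning forests (Lemma 7). This count gives the exponent $k/2-1$ even for $k=3$.

Throughout, $C$ denotes constants depending only on $k,\ell,\lambda$, which may change from line to line.

We use the standard *diagram formulas* for Wick products $:\!\cdot\!:$ of jointly Gaussian variables [Jan97, PT11]. The expectation of a product of Wick monomials is a sum of products of covariances, taken over the perfect matchings of their factors that have no pair inside one monomial. Their joint cumulant is the same sum, restricted to the matchings that connect all the monomials.

## 2. A certificate for sums of i.i.d. terms

In this section $V$ is any finite-dimensional space of mean-zero polynomials in $L^2(\mu)$, and $P$ is the projection onto it. All series are formal power series. For $t\in V$ put
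$$M(t)=\mathbb Ee^{t(a)},\qquad u(t)=\frac{Pe^{t}}{M(t)}\in V .$$
Since $u(t)=t+O(t^2)$, this map has a formal inverse $t(u)$.

Write a series in $u$ as $G(u)=\sum_m\langle G_m,u^{\otimes m}\rangle$, with $G_m\in V^{\otimes m}$ symmetric. Let $\|G_m\|$ be its Hilbert–Schmidt norm. If $G$ is vector-valued, $\|G_m\|^2$ is summed over orthonormal output coordinates.

**Lemma 3.** Let $g(t)$ be a real series, let $G(u)=g(t(u))$, and let $D\le N$. There is a random variable $Y=Y(a_1,\dots,a_N)$ such that
$$\mathbb E\big[Ye^{S_N(t)}\big]=g(t)M(t)^N\quad\text{up to degree }D\text{ in }t,$$
and
$$\mathbb EY=g(0),\qquad\operatorname{Var}Y=\sum_{m=1}^D\binom Nm^{-1}\|G_m\|^2 .$$

*Proof.* View $G_m\in V^{\otimes m}$ as a symmetric function of $m$ points, and set
$$Y=\sum_{m=0}^D\binom Nm^{-1}\sum_{j_1<\dots<j_m}G_m(a_{j_1},\dots,a_{j_m}).$$
For $m\ge1$, the function $G_m$ has mean zero in each argument. So terms with different index sets are orthogonal, which gives the mean and the variance.

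By independence,
$$\mathbb E\big[G_m(a_{j_1},\dots,a_{j_m})e^{S_N(t)}\big]=\langle G_m,(Pe^t)^{\otimes m}\rangle M(t)^{N-m}=\langle G_m,u(t)^{\otimes m}\rangle M(t)^N .$$
Sum over the index sets and over $m\le D$. The omitted terms of $G(u(t))=g(t)$ have degree greater than $D$. ∎

Define
$$G^{(0)}(u)=M(t(u)),\qquad G^{(s)}(u)=\frac{P_s\,e^{\lambda t(u)}}{M(\lambda t(u))}\in V_s\quad(s\ge1),$$
and, for $D\le r-1$,
$$B_s=\sum_{m=1}^D\binom{r-1}m^{-1}\|G^{(s)}_m\|^2 .$$

The powers $S(t)^d$, with $t\in V$ and $d\le D$, span the polynomials of degree at most $D$ in an observation $S$. So Lemma 3 has the following two consequences.

**Testing.** Take $N=r$ and $g=M$. Then $\mathbb E[Yf(S_r)]=\mathbb Ef(S_{r+1})$ for every $f$ of degree at most $D$, and $\mathbb EY=1$. By Cauchy–Schwarz,
$$|\mathbb Ef(S_{r+1})-\mathbb Ef(S_r)|^2\le B_0\operatorname{Var}f(S_r). \tag{1}$$

**Estimation.** Let $S(v)=\lambda v(a_1)+\sum_{j\ge2}v(a_j)$ and $\psi\in\mathcal B_s$ with $s\ge1$. Apply the lemma to $a_2,\dots,a_r$ with $g(t)=\mathbb E[\psi e^{\lambda t}]/M(\lambda t)$. Up to degree $D$,
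$$\mathbb E[Ye^{S(t)}]=M(\lambda t)\,g(t)\,M(t)^{r-1}=\mathbb E[\psi(a_1)e^{S(t)}].$$
Hence $\mathbb E[\psi(a_1)f(S)]=\mathbb E[Yf(S)]$ for every $f$ of degree at most $D$. Since $\mathbb EY=0$, Cauchy–Schwarz and summation over $\psi$ give
$$\sum_{\psi\in\mathcal B_s}\mathrm{Corr}_D(\psi(a_1))^2\le B_s. \tag{2}$$

## 3. Reduction to two coefficient bounds

**Proposition 4.** In the setting of Theorem 1, for $0\le s\le\ell$ and $1\le m\le n$,
$$m!\,\|G_m^{(s)}\|^2\le n^{s/2}\big(Cn^{k/2}m^{k/2-1}\big)^m .$$

**Proposition 5.** In the setting of Theorem 2, with $\lambda=1$, for $1\le s\le\ell$ and $m\ge1$,
$$m!\,\|G_m^{(s)}\|^2\le n^{s/2}\big(C\sqrt n\,m^2\big)^m .$$

*Proof of Theorems 1 and 2.* Put $(\rho,\beta)=(n^{k/2}/r,\ k/2-1)$ for Theorem 1. Put $(\rho,\beta)=(\sqrt n/r,\ 2)$ and $k=3$ for Theorem 2. In both cases $D\le r-1$.

Since $\binom Nm\ge(N/m)^m\ge N^m/(e^mm!)$, the $m$-th term of $B_s$ is at most $n^{s/2}(C_1\rho m^\beta)^m$ for some constant $C_1$. Choose the constant in the theorems so large that $C_1\rho D^\beta\le1/2$. Then for $m_*\in\{1,2\}$,
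$$\sum_{m=m_*}^D(C_1\rho m^\beta)^m\le\sum_{m\ge m_*}(C_1\rho m^\beta)^{m_*}2^{m_*-m}\le C\rho^{m_*}.$$
If $s=0$ or $s>k$, then $P_st=0$ for all $t\in V$, so $G_1^{(s)}=0$. Therefore
$$B_s\le C\rho\,n^{s/2}\ \text{ always},\qquad B_s\le C\rho^2n^{s/2}\ \text{ if }s=0\text{ or }s>k. \tag{3}$$
Here $s=0$ is used only for Theorem 1. Together with (1) and (2), this proves Theorem 1(a) and 1(d). From now on take $\lambda=1$.

*Higher moments.* By exchangeability, $\mathrm{Corr}_D(R_\psi)=r\,\mathrm{Corr}_D(\psi(a_1))$. So the smallest mean squared error is
$$\mathbb E\|R\|^2-\sum_\psi\mathrm{Corr}_D(R_\psi)^2\ \ge\ \mathbb E\|R\|^2-r^2B_\ell .$$
In Theorem 1, $\mathbb E\|R\|^2=r\dim V_\ell\ge rn^\ell/C$. In Theorem 2, there are at least $n^{\ell-1}/C$ multisets of $\ell$ frequencies with sum zero, so $\mathbb E\|R\|^2\ge rn^{\ell-1}/C$. Now (3) gives Theorem 1(b) and Theorem 2(a).

*Finding a component.* Expand
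$$\langle f(S_r),x\rangle^\ell=\sum_{s\le\ell}\sum_{\psi\in\mathcal B_s}f_\psi(S_r)\psi(x).$$
Each $f_\psi$ has degree at most $D$. All three priors satisfy $\mathbb E\langle y,a\rangle^{2\ell}\le(2\ell-1)!!\,\|y\|^{2\ell}$. By Parseval's identity, $\sum_\psi\mathbb Ef_\psi^2\le C$. Hence, by (2) and (3),
$$\mathbb E\langle f(S_r),a_1\rangle^\ell\le C\Big(1+\sum_{s=1}^\ell B_s\Big)^{1/2}\le Cn^{\ell/4}.$$
If $f$ uses a random seed, condition on the seed and apply Jensen's inequality. Bounding the maximum over $j$ of the $\ell$-th powers by their sum proves Theorem 1(c).

In MRA, $(S_r,g\cdot a_j)$ has the same law as $(S_r,a_1)$. Summing also over the $n$ shifts proves Theorem 2(b) in the discrete case.

In the continuous case, $\langle f,g\cdot a_j\rangle$ is a trigonometric polynomial of degree at most $n/2$ in the angle. By Bernstein's inequality, its maximum modulus is at most twice its maximum modulus on $4n$ equally spaced angles. We sum over those angles. ∎

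## 4. Proof of Proposition 4

### 4.1 Products of orthogonal polynomials

A *word* of order $s$ is an element $I\in[n]^s$. Its $s$ positions are its *legs*. If $\gamma$ is a perfect matching of the legs of several words, let $\delta_\gamma$ be $1$ when all matched legs carry equal letters, and $0$ otherwise.

We use spanning families $(\phi_I)_{I\in[n]^s}$ of $V_s$ whose Gram matrices are orthogonal projections. Such a family satisfies
$$P_sf=\sum_I\langle f,\phi_I\rangle\phi_I,\qquad\sum_I\langle f,\phi_I\rangle^2=\|P_sf\|^2,\qquad\Big\|\sum_Ix_I\phi_I\Big\|\le\|x\|_2. \tag{4}$$

Writing $x_I=x_{I_1}\cdots x_{I_s}$, the families are as follows.

- **Gaussian:** $\phi_I=\ :\!x_I\!:/\sqrt{s!}$.
- **Boolean:** $\phi_I=x_I/\sqrt{s!}$ if the letters of $I$ are distinct, and $\phi_I=0$ otherwise.
- **Spherical:** $\phi_I=(\Pi_sx^{\otimes s})_I/\sqrt{\theta_ss!}$. Here $\Pi_s$ is the orthogonal projection onto symmetric traceless tensors, and $\theta_s=n^s/\big(n(n+2)\cdots(n+2s-2)\big)$.

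In the spherical case we use two facts about $\xi\sim N(0,I_n)$. First, $\mathbb Ep(a)=\theta_d\,\mathbb Ep(\xi)$ for every homogeneous polynomial $p$ of degree $2d$. Second, $\Pi_s\xi^{\otimes s}=\Pi_s\!:\!\xi^{\otimes s}\!:$. These show that the Gram matrix is $\Pi_s$.

**Lemma 6.** Let $1\le j\le n$ and $s_0\le\ell$, and let $I_1,\dots,I_j$ be words of orders at most $k$. One can write
$$P_{s_0}(\phi_{I_1}\cdots\phi_{I_j})=\sum_{I_0\in[n]^{s_0}}N(I_0,\dots,I_j)\,\phi_{I_0},\qquad|N|\le C^j\sum_\gamma(j/n)^{b(\gamma)/2}\,\delta_\gamma .$$
Here $\gamma$ ranges over the perfect matchings of the legs of $I_0,\dots,I_j$ that have no pair inside $I_0$. The integer $b(\gamma)$ is the number of pairs that lie inside one of $I_1,\dots,I_j$.

*Proof.* For the Gaussian and Boolean priors take $N=\mathbb E[\phi_{I_0}\cdots\phi_{I_j}]$. The Gaussian case is then the diagram formula.

In the Boolean case $0\le N\le1$. If $N\ne0$, every letter occurs an even number of times, and at most once in each word. So some matching with no pair inside a word has $\delta_\gamma=1$.

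For the sphere, let $s_i$ be the order of $I_i$. Let $W=\sum_{\gamma'}\delta_{\gamma'}$, summed over the matchings with no pair inside any word. The two facts above give
$$\mathbb E[\phi_{I_0}\cdots\phi_{I_j}]=\alpha\,\big[(\Pi_{s_0}\otimes\dots\otimes\Pi_{s_j})W\big](I_0,\dots,I_j),\qquad0\le\alpha\le C^j .$$
The tensor $(\phi_{I_0})_{I_0}$ is symmetric and traceless. So, when forming $N$, we may replace $\Pi_{s_0}$ by the identity. We may then also discard every term $\delta_\gamma$ that has a pair inside $I_0$. It remains to expand the other projections.

The harmonic part of a homogeneous polynomial $p$ of degree $s$ is
$$\sum_{i\le s/2}\frac{(-1)^i\,\|x\|^{2i}\Delta^ip}{2^i\,i!\,\prod_{h=1}^i(n+2s-2-2h)} .$$
Thus $\Pi_s$ is a linear combination of at most $C$ elementary maps. An elementary map contracts $i$ pairs of input legs (*caps*), places Kronecker deltas on $i$ pairs of output legs (*cups*), and identifies the remaining inputs with the remaining outputs. Its coefficient is at most $Cn^{-i}$ in absolute value.

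Choose an elementary map for each of $I_1,\dots,I_j$. There are at most $C^j$ choices. Let $q\le kj/2$ be the total number of caps. The chosen maps send $\delta_{\gamma'}$ to $n^c\delta_\gamma$, where $c$ counts the cycles that alternate between caps and pairs of $\gamma'$. The matching $\gamma$ consists of the cups and of the endpoint pairs of the alternating paths.

Recall that $\gamma'$ has no pair inside a word. So each cycle uses at least two caps, and each path with both ends in one word uses at least one cap. Hence $b(\gamma)\le q+(q-2c)$, that is,
$$q-c\ge b(\gamma)/2 .$$

Given $\gamma$ and $c$, there are at most $2^q(Cj)^{q-c}$ possible $\gamma'$. To see this, rebuild $\gamma'$ by inserting the caps in a fixed order. Exactly $c$ of them start a new cycle. Each other cap is spliced into an existing pair, in at most $Cj$ ways.

The total coefficient of $\delta_\gamma$ is therefore at most
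$$C^j\sum_{q,c:\ q-c\ge b(\gamma)/2}n^{c-q}\,2^q(Cj)^{q-c}\le C^j(j/n)^{b(\gamma)/2},$$
where $0\le c\le q\le kj/2$ and we used $j\le n$. ∎

### 4.2 The tree expansion

At $t=t(u)$, put $w=t-\log M(t)$ and $w'=\lambda t-\log M(\lambda t)$. Both are series with values in $V_0\oplus V$ and no constant term.

We have $P_0e^w=P_0e^{w'}=1$ and $Pe^w=u$. Consequently
$$P_sw=P_su-\sum_{j\ge2}\frac{P_s(w^j)}{j!}\quad(0\le s\le k),$$
$$P_sw'=\lambda P_sw\quad(1\le s\le k),\qquad P_0w'=-\sum_{j\ge2}\frac{P_0(w'^j)}{j!} .$$
Moreover,
$$G^{(s)}=\sum_{j\ge1}\frac{P_s(w'^j)}{j!}\quad(s\ge1),\qquad G^{(0)}=1+\sum_{j\ge1}\frac{(-P_0w)^j}{j!} .$$

A *tree* will mean a rooted plane tree in which the root has at least one child and every other internal node has at least two. We count the root as an internal node. Each node $v$ has an order $s_v$:

- the root has order $s$;
- the leaves have orders in $\{1,\dots,k\}$;
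- the other nodes have orders in $\{0,\dots,k\}$.

Let $j_v$ be the number of children of $v$. The *value* of a leaf $v$ is $P_{s_v}u$. The value of an internal node $v$ is $P_{s_v}$ applied to the product of its children's values, divided by $j_v!$.

Iterate the equations above. The degree-$m$ part of $G^{(s)}$ becomes a linear combination of the root values of trees with $m$ leaves. Each coefficient has absolute value at most $\lambda^m$, because a factor $\lambda$ arises at most once along each path from the root to a leaf.

A tree with $m$ leaves has at most $2m$ nodes, so there are at most $C^m$ trees. With sums over internal nodes,
$$\sum_vj_v\le2m,\qquad\sum_v(j_v-1)=m-1,\qquad j_v\le m\le n. \tag{5}$$
In particular, $\prod_vC^{j_v}$ and $\prod_vj_v^{\,C}$ are both bounded by $C^m$. It therefore suffices to prove the bound of Proposition 4 for one tree. Fix one.

Put $u_I=\langle u,\phi_I\rangle$ and apply Lemma 6 at every internal node. The root value takes the form
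$$\sum_{J,I_1,\dots,I_m}A(J,I_1,\dots,I_m)\,u_{I_1}\cdots u_{I_m}\,\phi_J .$$
By (4), its symmetric coefficient tensor has norm at most $\|\mathrm{Sym}\,A\|_2$, where $\mathrm{Sym}$ averages over permutations of $I_1,\dots,I_m$. Lemma 6 bounds $|A|$ by a sum over matchings $\gamma_v$, one for each internal node, and over the words at the non-root internal nodes.

Each $\gamma_v$ matches every leg of $v$ with a leg of a child of $v$. Call the collection of all these pairs the *wiring*. There are at most $\prod_v(kj_v)^\ell\le C^m$ wirings, so we may fix one.

Following the wiring downwards identifies each leg of each node with a leg of a leaf below it. In particular, the leaf words determine all the internal words.

The remaining pairs of $\gamma_v$ join legs of children of $v$. We call them the *pairs at $v$*, and we regard them as pairs of leaf legs. Together with the pairs that join the root legs to their leaf legs, they form a perfect matching $\Gamma$ of the legs of $J,I_1,\dots,I_m$.

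The wiring determines the node at which each leaf leg is paired. So $\Gamma$ determines all the $\gamma_v$. Put
$$\omega(\Gamma)=\prod_v(j_v/m)^{b(\gamma_v)/2}$$
if $\Gamma$ arises in this way, and $\omega(\Gamma)=0$ otherwise. Since $m\le n$, the contribution of our wiring to the bound on $|A|$ is at most $C^mX$, where
$$X=\frac1{\prod_vj_v!}\sum_\Gamma\omega(\Gamma)\,\delta_\Gamma .$$
Entrywise domination by a nonnegative array is preserved by $\mathrm{Sym}$. So it remains to prove
$$m!\,\|\mathrm{Sym}\,X\|_2^2\le C^m\,n^{(s+km)/2}\,m^{(k/2-1)m}. \tag{6}$$

### 4.3 Counting relabelings

Call a non-root node *low* if its order is less than $k$. Let $m_0$ be the number of low leaves. Let $\sigma$ range over the permutations of the leaves that preserve their orders. Such a permutation acts on legs, keeping their positions within words and fixing the root legs. Hence it acts on matchings.

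**Lemma 7.** For every perfect matching $\Gamma'$ of the legs,
$$\sum_\sigma\omega(\sigma^{-1}\Gamma')\le C^m\,m^{m+m_0/2}\prod_v(j_v/m)^{(j_v-1)/2}.$$

*Proof.* Call a child of $v$ *idle* if all its legs are wired to legs of $v$. This includes children of order $0$. Let $i_v$ be the number of idle children of $v$. It depends only on the tree and the wiring.

**Step 1: choosing forests.** Suppose $\Gamma=\sigma^{-1}\Gamma'$ has $\omega(\Gamma)>0$. The pairs at $v$ define a multigraph on the children of $v$, with $b(\gamma_v)$ loops. Choose a maximal spanning forest $F_v$ of this multigraph, and let $e_v$ be its number of edges.

Every non-idle child meets an edge of $F_v$ or carries a loop. So $2e_v+b(\gamma_v)\ge j_v-i_v$. Since $j_v\le m$, this gives
$$\omega(\Gamma)\le\prod_v(j_v/m)^{(j_v-i_v)/2-e_v}. \tag{7}$$

**Step 2: counting permutations.** Regard $F=\bigcup_vF_v$ as a set of pairs of leaf legs. It is a forest on the leaves. Indeed, working upwards, $F_v$ joins the disjoint leaf sets of the children of $v$ along a forest, and this creates no cycle. So $F$ has $m-\sum_ve_v$ components.

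Given $F$, a permutation with $\sigma F\subset\Gamma'$ is determined by the image of one leaf in each component. To see this, suppose $F$ pairs leg $\alpha$ of leaf $x$ with a leg of leaf $y$. Then $\sigma(y)$ is the leaf that carries the $\Gamma'$-partner of leg $\alpha$ of $\sigma(x)$. So there are at most $m^{m-\sum_ve_v}$ such permutations.

Given $e_v$, the number of possible sets $F_v$ is at most
$$\frac{(kj_v)^{2e_v}}{e_v!}\le C^{j_v}j_v^{\,e_v},$$
because $e_v<j_v$ and $j^e/e!\le\exp(j)$. There are at most $\prod_vj_v\le C^m$ sequences $(e_v)$.

Multiply these counts by (7). The powers involving $e_v$ cancel, and we get
$$\sum_\sigma\omega(\sigma^{-1}\Gamma')\le C^mm^m\prod_v(j_v/m)^{(j_v-i_v)/2}. \tag{8}$$

**Step 3: counting idle children.** Let $l_v$ be the number of low children of $v$. For a non-root internal node $v$, we claim that
$$i_v-1\le l_v-\mathbf 1\{v\text{ is low}\}.$$
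If all idle children of $v$ are low, then $i_v\le l_v$ and the claim holds. Otherwise some idle child has order $k$. Then $v$ has order $k$, and all other idle children have order $0$. So $i_v-1\le l_v$, and the claim holds again.

The root has at most $\ell$ idle children of order $k$, so there $i_v-1\le l_v+\ell$.

Sum over all internal nodes. Each low internal node is counted once positively and once negatively. This leaves $\sum_v(i_v-1)\le m_0+\ell$. Therefore
$$\prod_v(m/j_v)^{(i_v-1)/2}\le m^{(m_0+\ell)/2}\prod_vj_v^{1/2}\le C^mm^{m_0/2}.$$
Combining this with (8) proves the lemma. ∎

### 4.4 Proof of (6)

Permutations that do not preserve the leaf orders move $X$ to an array with disjoint support. Hence
$$m!\,\|\mathrm{Sym}\,X\|_2^2=\sum_\sigma\langle X,\sigma X\rangle=\frac1{\prod_vj_v!^2}\sum_\Gamma\omega(\Gamma)\sum_{\Gamma'}\langle\delta_\Gamma,\delta_{\Gamma'}\rangle\sum_\sigma\omega(\sigma^{-1}\Gamma').$$
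Lemma 7 bounds the innermost sum.

Let $2d$ be the total number of legs of $J,I_1,\dots,I_m$. Then $2d\le s+km-m_0$. By Wick's formula and $m\le n$,
$$\sum_{\Gamma'}\langle\delta_\Gamma,\delta_{\Gamma'}\rangle=\mathbb E\|\xi\|^{2d}=n(n+2)\cdots(n+2d-2)\le C^mn^{(s+km-m_0)/2}.$$

At most $kj_v$ legs are paired at $v$. So, using (5),
$$\sum_\Gamma\omega(\Gamma)\le\prod_v(kj_v)^{kj_v/2}\le C^m\prod_vj_v^{\,k(j_v-1)/2}.$$
Also $\prod_vj_v!\ge C^{-m}\prod_vj_v^{\,j_v-1}$.

Multiplying these estimates and using $\sum_v(j_v-1)=m-1$, we get
$$m!\,\|\mathrm{Sym}\,X\|_2^2\le C^m\,n^{(s+km)/2}\Big(\frac mn\Big)^{m_0/2}m^{(m+1)/2}\prod_vj_v^{\,(k-3)(j_v-1)/2}.$$
Since $k\ge3$ and $j_v\le m$, the last product is at most $m^{(k-3)m/2}$. Since $m\le n$, this proves (6), and with it Proposition 4. ∎

## 5. Proof of Proposition 5

For MRA we need an expansion over connected graphs. We obtain one by passing through cumulants.

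Words now have letters in $\Omega$, and $z_J=z_{J_1}\cdots z_{J_s}$. Let $\mathcal I$ be the set of words of order $1$, $2$ or $3$ whose letters sum to zero. The complexification of $V$ is spanned by the $:\!z_I\!:$ with $I\in\mathcal I$. Write
$$t=\sum_{I\in\mathcal I}t_I\,\frac{:\!z_{-I}\!:}{|I|!},$$
where $t_I$ is symmetric in the letters of $I$.

Let $\mathbb E_t$ and $\kappa_t$ denote expectation and joint cumulant under the formally tilted law $e^t\mu/M(t)$. For a nonempty word $J$ of order $s$, put
$$u_J=\mathbb E_t[:\!z_J\!:],\qquad c_J=\kappa_t(z_{J_1},\dots,z_{J_s})-\kappa_0(z_{J_1},\dots,z_{J_s}).$$
Since $t$ is invariant, both vanish unless the letters of $J$ sum to zero.

For $I\in\mathcal I$, we have $u_I=\mathbb E[u\cdot:\!z_I\!:]$. These are linear coordinates of $u=u(t)$, and $\sum_{I\in\mathcal I}|u_I|^2\le6\|u\|^2$. The functions $:\!z_J\!:/\sqrt{s!}$ satisfy the complex version of (4), and the numbers $u_J/\sqrt{s!}$ are the corresponding coordinates of $G^{(s)}$.

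It is therefore enough to write the degree-$m$ part of $u_J$, as a series in $(u_I)_{I\in\mathcal I}$, in the form $\sum A_m(J,I_1,\dots,I_m)u_{I_1}\cdots u_{I_m}$ with
$$\|A_m\|_2\le C^m\,m^{m/2}\,n^{(s+m)/4}. \tag{9}$$
Indeed, $\|G_m^{(s)}\|\le6^{m/2}\|A_m\|_2$ and $m!\le m^m$, so (9) implies the proposition.

**Step 1: three identities.** The generating function of the Wick monomials is $e^{x\cdot z}/\mathbb Ee^{x\cdot z}$. So the moment–cumulant relations give
$$u_J=\sum_\pi\prod_{B\in\pi}c_{J_B}, \tag{10}$$
$$c_I=\sum_\pi(-1)^{|\pi|-1}(|\pi|-1)!\prod_{B\in\pi}u_{I_B}. \tag{11}$$
Here $\pi$ ranges over the partitions of the legs, and $J_B$ is the subword on the block $B$.

Expanding the tilted cumulant in powers of $t$ gives
$$c_J=\sum_{j\ge1}\frac1{j!}\sum_{I_1,\dots,I_j\in\mathcal I}\kappa_0\big(z_{J_1},\dots,z_{J_s},:\!z_{-I_1}\!:,\dots,:\!z_{-I_j}\!:\big)\prod_{i=1}^j\frac{t_{I_i}}{|I_i|!}. \tag{12}$$
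By the diagram formula, the cumulant in (12) counts the perfect matchings with these three properties:

- each leg of $J$ is matched to a leg of some $I_i$ that has the same frequency;
- every other pair joins opposite frequencies in two different words $I_i$ and $I_{i'}$;
- the pairs of the second kind connect $I_1,\dots,I_j$.

The first and third properties hold because each $z_{J_h}$ is a separate argument with a single leg. Two such arguments matched to each other would form a component of their own, and no such argument can join two words.

**Step 2: the expansion.** For $J\in\mathcal I$, the term $j=1$ of (12) equals $t_J$. So $t_J$ is $c_J$ minus the terms with $j\ge2$. Iterate this relation, and substitute it into (12) and then into (10). This expresses $u_J$ as a series in $(c_I)_{I\in\mathcal I}$. Finally, substitute (11).

A *term* of the resulting expansion is specified by:

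1. a partition of the legs of $J$;
2. for each block, a tree as in Section 4.2 whose root carries that block and whose other nodes have orders in $\{1,2,3\}$;
3. at each internal node, a matching of the shape described after (12);
4. at each leaf, a partition of its legs, coming from (11).

Let $h$ be the total number of leaves of a term. Its degree $m$ in $u$ satisfies $m\ge h$.

Items 1, 2 and 4 allow at most $C^h$ choices. The coefficients in (11) are at most $2$ in absolute value for words in $\mathcal I$. At a node with $j$ children, the number of matchings divided by $j!$ is at most
$$\frac{(\ell+3j)^{(\ell+3j)/2}}{j!}\le C^jj^{(j-1)/2}.$$
Also $j_v\le h$, $\sum_vj_v\le2h$ and $\sum_v(j_v-1)\le h$. So the absolute values of the coefficients of all terms with $h$ leaves add up to at most
$$C^hh^{h/2}. \tag{13}$$

**Step 3: the size of one term.** Follow the legs down to the leaves, as in Section 4.2. A term defines a multigraph on its $h$ leaves, with $s$ additional half-edges for the legs of $J$. Every vertex has degree at most $3$.

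By the third property after (12) and induction, the leaves below any node span a connected subgraph. So each tree gives one connected component, and each component has at least one half-edge.

Orient the edges arbitrarily. Apart from its coefficient, the term is a sum of monomials in $u$ indexed by assignments of frequencies to the edges and half-edges. In every contributing assignment, the signed frequencies at each vertex sum to zero.

Every edge and half-edge touches a leaf. So the assignment can be read off from the indices $(J,I_1,\dots,I_m)$. Thus the term contributes to $A_m$ its coefficient times an array of zeros and ones, with a one for each contributing assignment.

There are at most $(s+3h)/2$ edges and half-edges. In each component, choose a spanning tree and one half-edge. This selects $h$ of them in total. The zero-sum conditions determine the selected frequencies from the others, working inwards from the leaves of each spanning tree. So there are at most
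$$n^{(s+3h)/2-h}=n^{(s+h)/2}$$
assignments, and the array has Euclidean norm at most $n^{(s+h)/4}$.

By (13) and the triangle inequality,
$$\|A_m\|_2\le\sum_{h\le m}C^hh^{h/2}n^{(s+h)/4}\le C^mm^{m/2}n^{(s+m)/4}.$$
This is (9), and Proposition 5 follows. ∎
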